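\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\arccosh}{arccosh}

\title{The sharp detection boundary for a sparse, high-dimensional changepoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the minimax detection boundary, with its leading constant, for a change in at most $s$ coordinates of the mean of $n$ independent $p$-variate Gaussian observations, the change being measured in Euclidean norm. One formula covers all $(p,n,s)$. The critical radius solves $\rho^2/2-p\,\mathsf{C}(s/p,\rho^2/p)=\log\log(8n)$, where $\mathsf{C}$ is the capacity of a Gaussian channel under duty cycle and power constraints. The minimax error falls from $1$ to $0$ at this radius whenever $n+p/s^2\to\infty$, and the radius is attained by a test that does not use $s$. It has a closed asymptotic form unless $s$, $p$ and $\log\log n$ are all of the same order. In the sparse regime, Liu, Gao and Samworth placed the constant between $1$ and $\sqrt2$ and left its value open. We compute it, and it takes every value in that interval. When $n$ is bounded and $s\gtrsim\sqrt p$ there is no sharp transition, and we find the limiting error.
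\end{abstract}

\section{Introduction}

When many data streams are recorded side by side, an event of interest may shift the means of a few of them at a common time. By pooling the streams, one can detect shifts that are invisible in each stream separately. \citet{LGS} determined, up to a constant factor, how small such a shift can be. The purpose of this paper is to remove that factor.

We work in their model. For $n\ge2$, the data form a $p\times n$ matrix
\[
X=\theta+E,
\]
where $\theta$ is deterministic and $E$ has independent $N(0,1)$ entries. Under the null hypothesis all columns of $\theta$ are equal. Under the alternative they change from $\mu_1$ to $\mu_2$ after an unknown time $t_0$, where $\mu_1-\mu_2$ has at most $s$ non-zero entries and $\frac{t_0(n-t_0)}{n}\|\mu_1-\mu_2\|^2\ge\rho^2$. Throughout, we write
\[
L:=\log\log(8n)>1 .
\]
Theorem~1 of \citet{LGS} states that the critical value of $\rho^2$ has order
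\begin{equation}\label{eq:rate}
\sqrt{pL}\quad\text{if } s\ge\sqrt{pL},\qquad\qquad s\log\Bigl(\frac{epL}{s^2}\Bigr)\vee L\quad\text{if } s<\sqrt{pL}.
\end{equation}

Our main result, Theorem~\ref{thm:main}, replaces this order of magnitude by an exact threshold $\rho_*=\rho_*(p,n,s)$, defined through a convex problem over distributions on the real line. As soon as $n+p/s^2\to\infty$, the minimax sum of error probabilities tends to $1$ at $\xi\rho_*$ for every $\xi<1$, and to $0$ for every $\xi>1$. In particular, when $n\to\infty$ the dimension and sparsity are unrestricted. Theorems~\ref{thm:dense} and~\ref{thm:sparse} evaluate the threshold:
\[
\rho_*^2\sim\begin{cases}
s\arccosh\bigl(1+2pL/s^2\bigr) & \text{if } s\gtrsim\sqrt{pL}\text{ and } L=o(p),\\[2pt]
2L+sa^2 & \text{if } s=o(\sqrt{pL}),
\end{cases}
\]
where $a^2$ is the elementary function of $\log(p/s)$ and $\log(s/L)$ in~\eqref{eq:a}. In the remaining case $s\asymp p\asymp L$, the constant is given by a channel capacity. Corollary~\ref{cor:open} answers the question left open in Section~2.4 of \citet{LGS}.

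The condition $n+p/s^2\to\infty$ is necessary for a sharp threshold to exist. Section~\ref{sec:bounded} treats the complementary case, in which $n$ is fixed and $s\gtrsim\sqrt p\to\infty$. There the minimax error has a limit strictly between $0$ and $1$, which we identify.

The closest earlier work on constants is that of \citet{XG}, which builds on \citet{CW}; see also \citet{EH} and \citet{Hu}. Xiang and Gao require every affected coordinate to change by a prescribed minimum amount, and their main calibration is $s\sim p^{1-\beta}$ with $\log L$ proportional to $\log p$. Their boundary gives the leading constant when the critical change per coordinate has order $\sqrt{\log p}$, and gives the power of $p$ otherwise. Under their calibration, our $a^2$ reduces to the two logarithmic branches of their formula, so the form of $a^2$ is due to them and to Chan and Walther. It descends from the sparse mixture boundary of \citet{Ingster} and \citet{DJ}. We need no calibration and no lower bound on individual coordinates, we obtain the constant in every regime, and we show that the error tends to one below the boundary. Extensions of~\eqref{eq:rate} at the level of rates include multiple changepoints \citep{PCV} and heavy-tailed noise \citep{Li}. Least favourable product priors, three-point distributions and hyperbolic cosine statistics are classical tools of minimax testing \citep{IS}, and we use all three.

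The proofs are in Section~\ref{sec:proofs}, with supporting lemmas in the appendix. We write $[d]:=\{1,\dots,d\}$, $x_+:=x\vee0$, $\|\cdot\|$ for the Euclidean norm and $\|v\|_0$ for the number of non-zero entries of $v$. The letters $Z,Z_1,Z_2,\dots$ denote independent $N(0,1)$ variables, $\mathbf Z:=(Z_1,\dots,Z_p)$, $\Phi$ is the distribution function of $Z$, and $\KL$ is the Kullback--Leibler divergence. Unless stated otherwise, limits are taken along an arbitrary sequence of triples $(p,n,s)$ with $n\ge2$ and $s\in[p]$. For positive sequences, $x\sim y$ means $x/y\to1$, $x\lesssim y$ means that $x/y$ is bounded, and $x\asymp y$ means $x\lesssim y\lesssim x$.

\section{Main results}\label{sec:main}

Let $\Theta_0$ be the set of $p\times n$ matrices with equal columns, and let $\Theta(p,n,s,\rho)$ be the alternative described above, with $t_0$ ranging over $[n-1]$. The minimax testing error is
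\[
\Risk(\rho):=\inf_\psi\Bigl\{\sup_{\theta\in\Theta_0}\E_\theta\psi+\sup_{\theta\in\Theta(p,n,s,\rho)}\E_\theta(1-\psi)\Bigr\},
\]
where the infimum is over measurable $\psi:\R^{p\times n}\to[0,1]$. It is non-increasing in $\rho$.

For $t\in[n-1]$, let $\bc_t\in\R^n$ be the unit vector whose first $t$ entries are $\sqrt{(n-t)/(nt)}$ and whose other entries are $-\sqrt{t/(n(n-t))}$. The CUSUM statistic at time $t$ is $Y_t:=X\bc_t$. Each $\bc_t$ is orthogonal to the constant vectors, and
\begin{equation}\label{eq:corr}
c_{tt'}:=\langle\bc_t,\bc_{t'}\rangle=\sqrt{\frac{t/(n-t)}{t'/(n-t')}}\qquad(t\le t').
\end{equation}
The members of $\Theta(p,n,s,\rho)$ are exactly the matrices $\theta_0+v\bc_{t_0}^T$ with $\theta_0\in\Theta_0$, $t_0\in[n-1]$ and $v$ in
\[
V(s,\rho):=\{v\in\R^p:\|v\|_0\le s,\ \|v\|\ge\rho\}.
\]
For such a matrix $Y_t$ has the $N_p(c_{tt_0}v,I_p)$ distribution, while under the null it is $N_p(0,I_p)$.

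\subsection{Special cases}

For $p=1$, \citet{VFLR} showed that the threshold is $\rho^2\sim2L$. For $n=2$, the problem is that of detecting a sparse Gaussian mean. Its rate is given by \citet{CCT}, and its constant for $s=p^{1-\beta}$ with $\beta\in(1/2,1)$ is given by the Ingster--Donoho--Jin boundary; see \citet{ITV} for Euclidean separation in the related regression model.

For $n\to\infty$, \citet{LGS} proved two results on constants. If $s^2/(pL)\to\infty$, the threshold is $\rho^2\sim2\sqrt{pL}$. If $s^2/p\to0$ and $s/L\to\infty$, it lies asymptotically between $s\log(pL/s^2)$ and $2s\log(pL/s^2)$.

\subsection{Sharp detection boundary}

For a distribution $\pi$ on $\R$ with finite second moment, define
\[
m(\pi):=\int\vartheta^2\,d\pi(\vartheta),\qquad D(\pi):=\KL\bigl(\pi*N(0,1)\,\big\|\,N(0,1)\bigr).
\]
For $\eps\in(0,1]$ and $\kappa>0$, let
\[
M(\eps,\kappa):=\sup\bigl\{m(\pi):\ \pi(\R\setminus\{0\})\le\eps,\ D(\pi)\le\kappa\bigr\},
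\]
and set
\begin{equation}\label{eq:rhostar}
\rho_*^2:=p\,M(s/p,\,L/p).
\end{equation}

\begin{thm}\label{thm:main}
Suppose that $n+p/s^2\to\infty$. Then $\Risk(\xi\rho_*)\to1$ for every $\xi\in(0,1)$, and $\Risk(\xi\rho_*)\to0$ for every $\xi>1$.
\end{thm}

Since the sequence of triples is arbitrary, the statement is uniform. For each $\delta\in(0,1)$ there is $N_\delta$ such that every triple with $n+p/s^2\ge N_\delta$ satisfies $\Risk((1-\delta)\rho_*)\ge1-\delta$ and $\Risk((1+\delta)\rho_*)\le\delta$.

The formula has a simple interpretation. There are about $\log n$ nearly uncorrelated CUSUM statistics, so each must be tested at a level of about $e^{-L}$. As in Stein's lemma, this should be possible when the divergence of the alternative from the null exceeds $L$. The radius $\rho_*$ is the largest root mean square norm that a sparse product prior can have while keeping that divergence at most $L$.

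There is an equivalent description. Let $I(\pi)$ be the mutual information, in nats, between $\vartheta$ and $\vartheta+Z$ when $\vartheta$ has law $\pi$ and is independent of $Z$. Put
\[
\mathsf C(\eps,m):=\sup\bigl\{I(\pi):\ \pi(\R\setminus\{0\})\le\eps,\ m(\pi)\le m\bigr\}.
\]
This is the capacity of the Gaussian channel with duty cycle $\eps$ and power $m$, studied by \citet{ZLG}. By Lemma~\ref{lem:M}, $\rho_*$ is the unique positive solution of
\begin{equation}\label{eq:capacity}
\frac{\rho^2}{2}-p\,\mathsf C\Bigl(\frac sp,\frac{\rho^2}{p}\Bigr)=L .
\end{equation}
When $s=p$, this reads $\rho^2-p\log(1+\rho^2/p)=2L$, which interpolates between the known thresholds $2\sqrt{pL}$ and $2L$.

\subsubsection{Upper bound}

Let $\Hc$ be the countable class of functions $h(y)=H(y^2)$, where $H:[0,\infty)\to\R$ is continuous and piecewise linear with finitely many pieces, and where $H(0)$, the knots and the slopes are rational. Enumerate $\Hc$ as $h_1,h_2,\dots$ in such a way that
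\[
h_{2T}(y)=(y^2-T)_+\qquad(T=1,2,\dots).
\]
For $h\in\Hc$, put $\bar h:=h-\E h(Z)$ and define the Chernoff critical value
\[
Q_h(x):=\inf_{b>0}\frac{x+p\log\E e^{b\bar h(Z)}}{b},\qquad\text{so that}\qquad\Prob\Bigl(\sum_{j=1}^p\bar h(Z_j)>Q_h(x)\Bigr)\le e^{-x}.
\]

Like \citet{LGS}, we scan over geometric grids of locations. For an integer $k\ge1$, split $\R$ into the intervals $[l/k,(l+1)/k)$, $l\in\mathbb Z$. From each interval that contains $\log\{t/(n-t)\}$ for some $t\in[n-1]$, select one such $t$. The resulting set $\mathcal T_k$ has at most $2k\log n+2\le2ke^L$ elements. By~\eqref{eq:corr}, every $t_0\in[n-1]$ satisfies $c_{tt_0}^2\ge e^{-1/k}$ for some $t\in\mathcal T_k$.

Given $\alpha\in(0,1)$, let $\psi_\alpha$ be the test that rejects when
\begin{equation}\label{eq:test}
\sum_{j=1}^p\bar h_i\bigl(Y_t(j)\bigr)>Q_{h_i}\Bigl(L+\log\frac{8i^2k^3}{\alpha}\Bigr)\quad\text{for some } i\ge1,\ k\ge1\text{ and } t\in\mathcal T_k .
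\end{equation}

\begin{proposition}\label{prop:upper}
For all $p$ and $n$, we have $\sup_{\theta\in\Theta_0}\E_\theta\psi_\alpha\le\alpha$. If $n+p/s^2\to\infty$, then for every fixed $\alpha\in(0,1)$ and $\xi>1$,
\[
\sup_{\theta\in\Theta(p,n,s,\xi\rho_*)}\E_\theta(1-\psi_\alpha)\to0 .
\]
\end{proposition}

\subsubsection{Lower bound}

\begin{proposition}\label{prop:lower}
If $n+p/s^2\to\infty$, then $\Risk(\xi\rho_*)\to1$ for every $\xi\in(0,1)$.
\end{proposition}

The main tool is Lemma~\ref{lem:reduction}. It uses Gebelein's inequality to control the dependence between locations for an arbitrary prior on $v$. What remains is to show that the likelihood ratio at a single location is typically much smaller than $\log n$ under the alternative. The two propositions together prove Theorem~\ref{thm:main}, since $\alpha$ is arbitrary.

\subsection{Adaptation to sparsity}

The test $\psi_\alpha$ depends only on $p$, $n$ and $\alpha$. \citet{LGS} showed that ignorance of $s$ does not change the rate, and Proposition~\ref{prop:upper} shows that it does not change the constant either. The test is designed for this theoretical purpose, and we have not tried to make it economical to compute.

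\subsection{Asymptotic constants}

We now evaluate $\rho_*$. Neither of the next two theorems requires $n\to\infty$.

\begin{thm}[Dense and critical regimes]\label{thm:dense}
If $L/p\to0$ and $\liminf s^2/(pL)>0$, then
\[
\rho_*^2\sim s\arccosh\Bigl(1+\frac{2pL}{s^2}\Bigr).
\]
\end{thm}

This gives $2\sqrt{pL}$ when $s^2/(pL)\to\infty$, and it also describes the elbow of~\eqref{eq:rate}, where $s\asymp\sqrt{pL}$. For the sparse side, put
\begin{equation}\label{eq:a}
\lambda:=\log\frac ps,\qquad u:=\Bigl(\log\frac sL\Bigr)_+,\qquad
a^2:=\begin{cases}\lambda-u&\text{if } u\ge\lambda/3,\\ 2\bigl(\sqrt{\lambda+u}-\sqrt u\bigr)^2&\text{if } u<\lambda/3.\end{cases}
\end{equation}

\begin{thm}[Sparse regime]\label{thm:sparse}
If $s^2/(pL)\to0$, then $\rho_*^2\sim2L+sa^2$. In particular, $\rho_*^2\sim2L+2s\log(p/s)$ if also $s\le L$.
\end{thm}

When $s>L$ we have $\lambda-u=\log(pL/s^2)$, so the following is immediate.

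\begin{corollary}\label{cor:open}
Suppose that $s^2/(pL)\to0$, $s/L\to\infty$ and $\log(s/L)/\log(p/s)\to q\in[0,1]$. Let $\rho=\xi\sqrt{s\log(pL/s^2)}$ and
\[
\xi_q:=\begin{cases}\bigl(\sqrt{1+q}-\sqrt q\bigr)\sqrt{2/(1-q)}&\text{if } q<1/3,\\ 1&\text{if } q\ge1/3.\end{cases}
\]
Then $\Risk(\rho)\to1$ if $\xi<\xi_q$, and $\Risk(\rho)\to0$ if $\xi>\xi_q$.
\end{corollary}

The function $q\mapsto\xi_q$ is continuous, with $\xi_0=\sqrt2$ and $\xi_{1/3}=1$. Every $q\in[0,1]$ occurs within the sparse regime of \citet{LGS}. Thus each of their two bounds is attained, as is every constant between them. When $q>0$, the statistic that reaches the boundary thresholds at a level well above the critical amplitude $a$. For the hardest alternatives, it therefore uses only a vanishing fraction of the coordinates that change.

\section{Bounded sample size}\label{sec:bounded}

If $np\to\infty$ but $n+p/s^2\not\to\infty$, then along a subsequence $n$ is fixed, $p\to\infty$ and $s/\sqrt p\to\sigma\in(0,\infty]$. For such $\sigma$ and for $\zeta\in(0,\infty)$, define
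\begin{equation}\label{eq:K}
K(c):=\begin{cases}\sigma^2\{\cosh(\zeta c/\sigma)-1\}&\text{if }\sigma<\infty,\\ \zeta^2c^2/2&\text{if }\sigma=\infty.\end{cases}
\end{equation}
Let $\Gamma:=(K(c_{tt'}))_{t,t'\in[n-1]}$, and let $W$ have the $N_{n-1}(0,\Gamma)$ distribution.

\begin{thm}\label{thm:bounded}
Fix $n\ge2$. Suppose that $p\to\infty$, $s/\sqrt p\to\sigma\in(0,\infty]$ and $\rho^2/\sqrt p\to\zeta\in(0,\infty)$. Then
\[
\Risk(\rho)\to\max_w\ \E\min\Bigl\{1,\ \sum_{t=1}^{n-1}w_te^{W_t-\Gamma_{tt}/2}\Bigr\}\in(0,1),
\]
where the maximum is over probability vectors $w$ on $[n-1]$.
\end{thm}

For $n=2$ the limit is $2\Phi(-\sqrt{K(1)}/2)$, an expression of the classical kind found in \citet{IS}. By Theorem~\ref{thm:dense}, $\rho_*^2/\sqrt p$ has a finite positive limit in this setting. Hence $\Risk(\xi\rho_*)$ has a limit in $(0,1)$ for every $\xi>0$, and by monotonicity no sequence of radii is a sharp threshold. Nor is there one for fixed $p$ and $n$, where $0<\Risk(\rho)<1$ for all $\rho>0$; for the upper bound, use the chi-squared test based on the row-centred data.

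Theorems~\ref{thm:main} and~\ref{thm:bounded} therefore determine the subsequential limits of $\Risk(\xi\rho_*)$, for every $\xi\ne1$, along every sequence with $np\to\infty$. We do not determine the limit at $\xi=1$ in Theorem~\ref{thm:main}, or the width of the transition.

\section{Proofs}\label{sec:proofs}

For $h\in\Hc$ and $x\ge0$, write $G_h(x):=\E\bar h(\sqrt x+Z)$. Let $\Hc_+$ consist of those $h\in\Hc$ for which $H$ is convex and non-decreasing. For a prior $\nu$ on $\R^p$, write
\[
\Lambda(y):=\int e^{\langle v,y\rangle-\|v\|^2/2}\,d\nu(v),
\]
and let $P_\nu$ be the law of $v+\mathbf Z$ when $v$ is drawn from $\nu$ independently of $\mathbf Z$. Thus $\Lambda$ is the density of $P_\nu$ with respect to $N_p(0,I_p)$.

\subsection{Proofs of results in Section~\ref{sec:main}}

It is enough to prove each limit along some subsequence of any given subsequence. Put
\[
\eps:=s/p,\qquad\kappa:=L/p,\qquad\omega:=s^2/(pL)=\eps^2/\kappa .
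\]
Note that $\lambda-u=\log(1/\omega)$ when $s>L$. Every sequence has a subsequence of one of the following four types, to each of which we attach a reference radius $r$.
\begin{itemize}
\item[(S1)] $\omega\to0$, $s>L$ and $u/\lambda\to q\in(0,1]$. Here $r^2:=sa^2$.
\item[(S2)] $\omega\to0$, and either $s\le L$ throughout, or $s>L$ and $u/\lambda\to0$. Here $r^2:=2L+2s\lambda$.
\item[(D)] $\sqrt\omega\to\sigma\in(0,\infty]$ and $\kappa\to0$. Here $r^2:=s\arccosh(1+2/\omega)$.
\item[(C)] $\eps\to\eps_0\in(0,1]$ and $\kappa\to\kappa_0\in(0,\infty)$. Here $r:=\rho_*$.
\end{itemize}
We first record some facts about these cases.

In case (S1), $\lambda\to\infty$ and $u\to\infty$, so $L=o(s)$. Set $\gamma:=1$ if $u\ge\lambda/3$, and $\gamma:=\sqrt{2u}/a$ otherwise. In the second situation, $u=\gamma^2a^2/2$ and $\lambda=(1+2\gamma)a^2/2$, whence $\sqrt{u/\lambda}\le\gamma<1$. So in both situations $a\to\infty$, $\gamma\le1$ and $\liminf\gamma>0$, and $r^2\sim2L+sa^2$. With $\tau:=(1+\gamma)a$ and $U:=se^{-\gamma^2a^2/2}$, we have
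\begin{equation}\label{eq:identities}
\gamma\lambda-\frac{\gamma(1+\gamma)a^2}{2}=u,\qquad U\ge L,\qquad U^2=pLe^{-\tau^2/2}.
\end{equation}
Indeed, if $u\ge\lambda/3$, these follow from $a^2=\lambda-u=\log(pL/s^2)$ and $a^2\le2u$. If $u<\lambda/3$, they follow from the expressions for $u$ and $\lambda$ above, which give $U=L=pe^{-\tau^2/2}$.

In case (S2), $r^2\sim2L+sa^2$ again. Moreover $r^2/(2s)=L/s+\lambda\ge\log(1/\omega)\to\infty$, so $s=o(r^2)$.

In case (D), $p\to\infty$, $s\to\infty$ and $r^2/\sqrt{pL}\to\zeta$, where $\zeta:=\sigma\arccosh(1+2/\sigma^2)$ if $\sigma<\infty$ and $\zeta:=2$ if $\sigma=\infty$. With this $\zeta$, the function~\eqref{eq:K} satisfies $K(1)=2$.

In cases (D) and (C), $p/s^2$ is bounded, so the condition $n+p/s^2\to\infty$ forces $L\to\infty$ and $p\to\infty$. In case (C), $\rho_*^2/p\to M_0:=M(\eps_0,\kappa_0)\in(0,\infty)$ by Lemma~\ref{lem:M}.

We will prove four claims in each case. The first two are for fixed $\xi>1$ and the last two for fixed $\xi\in(0,1)$.
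\begin{itemize}
\item[(U1)] $\rho_*\le\xi r$ eventually.
\item[(U2)] If $n+p/s^2\to\infty$, then $\sup_{\theta\in\Theta(p,n,s,\xi r)}\E_\theta(1-\psi_\alpha)\to0$.
\item[(L1)] $\rho_*\ge\xi r$ eventually.
\item[(L2)] If $n+p/s^2\to\infty$, then $\Risk(\xi r)\to1$.
\end{itemize}
Claims (U1) and (L1), which are trivial in case (C), show that $\rho_*\sim r$. This proves Theorems~\ref{thm:dense} and~\ref{thm:sparse}. Claims (U2) and (L2) then give the limits in Propositions~\ref{prop:upper} and~\ref{prop:lower}. The level of $\psi_\alpha$ follows from a union bound, since
\[
\sum_{i,k\ge1}2ke^L\cdot\frac{\alpha e^{-L}}{8i^2k^3}=\frac\alpha4\Bigl(\frac{\pi^2}{6}\Bigr)^2<\alpha .
\]

\begin{proof}[Proof of (U1) and (U2)]
By Lemma~\ref{lem:dual}(a), claim (U1) holds if, for some $h\in\Hc_+$ that may vary along the sequence, eventually
\begin{equation}\label{eq:goal1}
sG_h(\xi^2r^2/s)>Q_h(L).
\end{equation}
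For (U2), fix $k$ with $\xi':=\xi e^{-1/(2k)}>1$. For each $\theta\in\Theta(p,n,s,\xi r)$, some $t\in\mathcal T_k$ has $\E_\theta Y_t\in V(s,\xi'r)$. Renaming $\xi'$ as $\xi$, it suffices to prove the following. For any constant $x_0>0$ and any sequence $v\in V(s,\xi r)$, there are functions $h=h_i$, with $i$ allowed to vary, such that along a subsequence
\begin{equation}\label{eq:goal2}
\Prob\bigl(S>Q_h(x)\bigr)\to1,\qquad\text{where } S:=\sum_{j=1}^p\bar h(v_j+Z_j)\text{ and } x:=L+2\log i+x_0 .
\end{equation}

\medskip\noindent\emph{Case (S1).}
Decreasing $\xi$ if necessary, assume that $d:=\xi-1<\liminf\gamma$. Take $T:=\lceil\tau^2\rceil$ and $h:=h_{2T}$. Then $T=O(a^2)$ and $x/L=O(\log a)$. Lemma~\ref{lem:threshold} and~\eqref{eq:identities} give
\[
Q_h(x)\le6(x/L)U=O(U\log a).
\]
We have $h(y)\ge1$ for $y\ge\sqrt{T+1}=\tau+o(1)$, and $\tau-\xi a=(\gamma-d)a$. Therefore
\[
G_h(\xi^2a^2)\ge\Phi\bigl(-(\gamma-d)a-o(1)\bigr)-2e^{-\tau^2/2}=\exp\bigl\{-(\gamma-d)^2a^2/2+o(a^2)\bigr\}.
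\]
Since $\gamma^2-(\gamma-d)^2\ge d^2$, Lemma~\ref{lem:convex} shows that eventually
\[
\E S\ge sG_h(\xi^2a^2)\ge Ue^{d^2a^2/4}.
\]
This proves~\eqref{eq:goal1} and shows that $Q_h(x)=o(\E S)$. By Lemma~\ref{lem:threshold} and~\eqref{eq:identities},
\[
\Var\,S\le8T\bigl(\E S+2pe^{-T/2}\bigr)\le8T\bigl(\E S+2U^2\bigr)=o\bigl((\E S)^2\bigr),
\]
so~\eqref{eq:goal2} follows from Chebyshev's inequality.

\medskip\noindent\emph{Case (S2).}
Take $T:=\lfloor2\lambda\rfloor+1$ and $h:=h_{2T}$. Then $pe^{-T/2}\le s$. Also $T\le r^2$ and $r\to\infty$, so $x=L+o(r^2)$. By Lemma~\ref{lem:threshold} and $s=o(r^2)$,
\[
Q_h(x)\le2x+4\sqrt{sx}=2L+o(r^2).
\]
As $h(y)\ge y^2-T$ and $\E h(Z)\le1$, we have $G_h(z)\ge z-T$. Hence $sG_h(\xi^2r^2/s)\ge\xi^2r^2-2s\lambda-s$, which gives~\eqref{eq:goal1}. Next, use $h(y)\ge y^2-T$ on the support of $v$ and $h\ge0$ elsewhere, together with $p\E h(Z)\le2s$. This gives
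\[
S\ge\|v\|^2+2\langle v,\mathbf Z\rangle-sT-2s\ge(1+o_\Prob(1))\|v\|^2-2s\lambda-3s .
\]
Since $\|v\|^2\ge\xi^2(2L+2s\lambda)$, we obtain~\eqref{eq:goal2}.

\medskip\noindent\emph{Case (D).}
Let $g_l$ and $m_l$ be as in Lemma~\ref{lem:cosh}. As $l\to\infty$, both $\Var\,g_l(Z)$ and $m_l(1)$ tend to $K(1)=2$. We may therefore fix $l$ so that $h:=g_l$ and $\varsigma^2:=\Var\,h(Z)$ satisfy $\xi^2m_l(1)>\sqrt2\,\varsigma>0$. As $b\to0$ we have $\log\E e^{b\bar h(Z)}\sim b^2\varsigma^2/2$. Taking $b=\sqrt{2L/(p\varsigma^2)}\to0$ gives
\[
Q_h(x')\le\bigl(\sqrt2\,\varsigma+o(1)\bigr)\sqrt{pL}\qquad\text{whenever } x'\sim L .
\]
On the other hand, $sG_h(r^2/s)=(m_l(1)+o(1))\sqrt{pL}$. Since $G_h(\xi^2z)\ge\xi^2G_h(z)$ by Lemma~\ref{lem:convex}, this proves~\eqref{eq:goal1}.

For (U2) we have $L\to\infty$ and $i$ is fixed, so $x\sim L$. By Lemma~\ref{lem:convex},
\[
\E S\ge\frac{\|v\|^2}{r^2}\bigl(m_l(1)+o(1)\bigr)\sqrt{pL}.
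\]
Thus $\E S\ge(1+\delta)Q_h(x)$ eventually, for some constant $\delta>0$. Also $\E S\gtrsim\|v\|^2\gtrsim\sqrt{pL}$. By~\eqref{eq:poincare}, $\Var\,S\lesssim p+\|v\|^2=o((\E S)^2)$, and~\eqref{eq:goal2} follows.

\medskip\noindent\emph{Case (C).}
Pass to a subsequence along which $\|v\|^2/p\to m_\infty\in(M_0,\infty]$. If $m_\infty=\infty$, take $h(y)=y^2$. Then $Q_h(x)=O(p)$ and $S=(1+o_\Prob(1))\|v\|^2$, which suffices.

Suppose that $m_\infty<\infty$. The symmetrised empirical distributions $\frac1{2p}\sum_j(\delta_{v_j}+\delta_{-v_j})$ are tight, so along a further subsequence they converge weakly to a symmetric distribution $\pi$. By the portmanteau theorem, $\pi(\R\setminus\{0\})\le\eps_0$ and $\Delta:=m_\infty-m(\pi)\ge0$. We claim that
\begin{equation}\label{eq:escape}
D(\pi)+\Delta/2>\kappa_0 .
\end{equation}
If not, consider $\pi_z:=(1-z)\pi+z\delta_{\sqrt{\Delta/z}}$ for $z\in(0,1)$. By convexity, $D(\pi_z)\le(1-z)D(\pi)+\Delta/2\le\kappa_0$. Hence
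\[
M\bigl((\eps_0+z)\wedge1,\kappa_0\bigr)\ge m(\pi_z)=(1-z)m(\pi)+\Delta .
\]
Letting $z\to0$ and using the continuity of $M$ gives $M_0\ge m_\infty$, a contradiction.

Let $Y$ have law $\pi*N(0,1)$. Since $\pi$ is symmetric, $D(\pi)$ equals the divergence between the laws of $Y^2$ and $Z^2$. Every bounded continuous function of $y^2$ is a pointwise limit of uniformly bounded members of $\Hc$. So by~\eqref{eq:escape} and the Donsker--Varadhan formula~\eqref{eq:DV}, there are a bounded $g\in\Hc$ and a rational $b\in(0,1/2)$ with
\[
\E g(Y)+b\Delta-\log\E e^{g(Z)}>\kappa_0 .
\]
Set $h(y):=g(y)+b(y^2-T)_+$ for an integer $T$. Then $h\ge g$, and $\E e^{h(Z)}\to\E e^{g(Z)}$ as $T\to\infty$ by dominated convergence. We can therefore fix $T$ so that
\begin{equation}\label{eq:hC}
\E h(Y)+b\Delta-\log\E e^{h(Z)}>\kappa_0 .
\end{equation}
The function $h(y)-by^2$ is even, bounded and continuous, so
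\[
\frac1p\sum_{j=1}^p\E h(v_j+Z_j)\to\E\{h(Y)-bY^2\}+b(1+m_\infty)=\E h(Y)+b\Delta .
\]
By~\eqref{eq:poincare}, $\Var\,S=O(p)$. Finally, $Q_h(x)\le x+p\log\E e^{\bar h(Z)}$ and $x/p\to\kappa_0$. Hence $(S-Q_h(x))/p$ is bounded below by a variable that converges in probability to the difference between the two sides of~\eqref{eq:hC}. This proves~\eqref{eq:goal2}.
\end{proof}

\begin{proof}[Proof of (L1) and (L2)]
We will use Markov's inequality in the form
\begin{equation}\label{eq:markov}
P_\nu(\Lambda>B)\le B^{-\gamma}\,\E\Lambda(\mathbf Z)^{1+\gamma}\qquad(B,\gamma>0).
\end{equation}

\medskip\noindent\emph{Cases (S1) and (S2).}
Choose $s$ disjoint blocks of $N:=\lfloor p/s\rfloor\ge e^\lambda/2$ coordinates. Under the prior $\nu$, one coordinate is chosen uniformly from each block, independently across blocks, and is set to $A:=\xi r/\sqrt s$. All other coordinates are zero. Thus $\nu$ is supported on $V(s,\xi r)$.

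The likelihood ratio is a product over blocks of factors $N^{-1}\sum_je^{Ay_j-A^2/2}$. Condition on the chosen coordinate of a block. The other terms of its factor have total mean at most $1$. So for $\gamma\in(0,1]$, Jensen's inequality and the subadditivity of $z\mapsto z^\gamma$ bound the $\gamma$th moment of this factor under $P_\nu$ by
\[
1+N^{-\gamma}\,\E e^{\gamma(AZ+A^2/2)}=1+N^{-\gamma}e^{\gamma(1+\gamma)A^2/2}.
\]
Consequently
\begin{equation}\label{eq:renyi}
\Xi:=\log\E\Lambda(\mathbf Z)^{1+\gamma}\le s\log\bigl(1+2e^{\gamma(1+\gamma)A^2/2-\gamma\lambda}\bigr).
\end{equation}

In case (S1), take $\gamma$ as in~\eqref{eq:identities}. Since $A=\xi a$ and $se^{-u}=L$,
\[
\Xi\le2L\exp\{-\gamma(1+\gamma)(1-\xi^2)a^2/2\}=o(L).
\]

In case (S2), take $\gamma:=1-\xi$, so that $(1+\gamma)\xi^2\le\xi$. As $A^2/2=\xi^2(\lambda+L/s)$, the exponent in~\eqref{eq:renyi} is at most $\gamma\xi L/s-\gamma^2\lambda$. Moreover $se^{-\gamma^2\lambda}=o(L)$. Indeed, $se^{-\gamma^2\lambda}/L$ is at most $\omega^{\gamma^2}$ if $s\le L$, and it equals $e^{u-\gamma^2\lambda}$, with $u=o(\lambda)$ and $\lambda\to\infty$, if $s>L$. The inequality $\log(1+e^yz)\le\min(y+z,\,e^yz)$ for $y,z\ge0$ now gives
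\[
\Xi\le\min\bigl\{\gamma\xi L+o(L),\ o(Le^L)\bigr\}.
\]

In both cases, then, $\gamma$ is bounded away from zero, $\Xi\le\gamma(\xi+o(1))L$, and $\Xi\to0$ if $n$ is bounded. Lemma~\ref{lem:dual}(b) gives (L1). For (L2) we may assume that $n\to\infty$ or that $n$ is bounded. If $n\to\infty$, apply Lemma~\ref{lem:reduction}(b) and~\eqref{eq:markov} with $B=e^{(1+\xi)L/2}$. If $n$ is bounded, then $\E\Lambda(\mathbf Z)^{1+\gamma_0}\to1$ for a fixed $\gamma_0\in(0,\liminf\gamma)$, by Jensen's inequality. The convex function
\[
f(z):=z^{1+\gamma_0}-1-(1+\gamma_0)(z-1)
\]
is positive except at $z=1$, and $\E f(\Lambda(\mathbf Z))\to0$. Hence $\Lambda(\mathbf Z)\to1$ in probability, and Lemma~\ref{lem:reduction}(a) with $w_1=1$ gives (L2).

\medskip\noindent\emph{Case (D).}
Fix $\eta\in(0,1/2)$ with $1-2\eta\ge\xi^2$. Put $A^2:=r^2/s$ and $\eps':=(1-\eta)\eps$, and let
\begin{equation}\label{eq:threepoint}
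\pi:=(1-\eps')\delta_0+\frac{\eps'}2(\delta_A+\delta_{-A}),\qquad\ell(y):=1+\eps'\bigl\{e^{-A^2/2}\cosh(Ay)-1\bigr\}.
\end{equation}
Here $\ell$ is the density of $\pi*N(0,1)$ with respect to $N(0,1)$. We have
\[
\inf\ell\ge1-\frac{r^2}{2p}\to1,\qquad\E\{\ell(Z)-1\}^2=\eps'^2\{\cosh(A^2)-1\}=2(1-\eta)^2\kappa .
\]
The second derivative of $z^{1+\eta}$ is at most $(1+o(1))\eta(1+\eta)$ on $[\inf\ell,\infty)$. By Taylor's theorem, eventually
\[
\log\E\ell(Z)^{1+\eta}\le(1+o(1))\eta(1+\eta)(1-\eta)^2\kappa\le\eta(1-\eta)\kappa .
\]
Jensen's inequality gives $D(\pi)\le\eta^{-1}\log\E\ell(Z)^{1+\eta}\le\kappa$. Hence $\rho_*^2\ge pm(\pi)=(1-\eta)r^2$, which is (L1).

For (L2), take $\nu:=\pi^{\otimes p}$. Under $\nu$, $\|v\|_0$ is binomial with mean $(1-\eta)s\to\infty$, so $\nu(V(s,\xi r))\to1$. With $B=e^{(1-\eta/2)L}$, inequality~\eqref{eq:markov} with $\gamma=\eta$ gives $P_\nu(\Lambda>B)\le e^{-\eta^2L/2}\to0$. Now apply Lemma~\ref{lem:reduction}(b).

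\medskip\noindent\emph{Case (C).}
Fix $\eta\in(0,1)$ with $(1-\eta)^2>\xi^2$. Choose $\pi$ with $\pi(\R\setminus\{0\})\le\eps_0$, $D(\pi)\le\kappa_0$ and $m(\pi)\ge(1-\eta)M_0$. Let $\pi':=(1-\eta)\pi+\eta\delta_0$ and $\nu:=(\pi')^{\otimes p}$. We have $\pi'(\R\setminus\{0\})<\eps_0$ and $m(\pi')>\xi^2M_0$, so the law of large numbers gives $\nu(V(s,\xi\rho_*))\to1$. Under $P_\nu$, the variable $\log\Lambda$ is a sum of $p$ independent, identically distributed terms that are bounded below and have mean $D(\pi')\le(1-\eta)\kappa_0$. Therefore $P_\nu(\Lambda>e^{(1-\eta/2)L})\to0$, and Lemma~\ref{lem:reduction}(b) gives (L2).
\end{proof}

\subsection{Proof of the result in Section~\ref{sec:bounded}}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The vectors $\bc_t$ are linearly independent, and $K$ is a non-constant power series with non-negative coefficients. So $\Gamma$ is positive definite, by the Schur product theorem. Let $F(w)$ be the expectation in the theorem, and let $w^*$ maximise this continuous function. The sum inside the expectation is positive, non-constant and has mean one, so $F(w^*)\in(0,1)$.

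Let $\varphi(y)$ be the indicator of $\sum_tw_t^*e^{y_t-\Gamma_{tt}/2}>1$. It is non-decreasing in each coordinate, and its set of discontinuities has Lebesgue measure zero. With $\Gamma_t$ denoting the $t$th column of $\Gamma$, put
\[
\beta_t:=\E\bigl[e^{W_t-\Gamma_{tt}/2}\{1-\varphi(W)\}\bigr]=\Prob\bigl(\varphi(W+\Gamma_t)=0\bigr).
\]
The derivative of $F$ at $w^*$ towards the $t$th vertex of the simplex is $\beta_t-\sum_{t'}w^*_{t'}\beta_{t'}$, and this is at most zero. Hence
\begin{equation}\label{eq:saddle}
F(w^*)=\E\varphi(W)+\sum_tw_t^*\beta_t=\E\varphi(W)+\max_t\beta_t .
\end{equation}

\medskip\noindent\emph{Lower bound.}
Fix $\eta\in(0,1/2)$. Take $\pi$ and $\ell$ as in~\eqref{eq:threepoint}, with $\eps'=(1-\eta)s/p$ and now $A^2:=\rho^2/\{(1-2\eta)s\}$. Then $\nu:=\pi^{\otimes p}$ satisfies $\nu(V(s,\rho))\to1$. Under the null,
\[
\log\Lambda(Y_t)=\sum_{j=1}^p\log(1+U_{tj}),\qquad U_{tj}:=\ell(Y_t(j))-1,
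\]
where the vectors $(U_{tj})_t$, $j\in[p]$, are independent, identically distributed and centred. Also
\[
p\,\Cov(U_{t1},U_{t'1})=p\eps'^2\{\cosh(A^2c_{tt'})-1\}\to\Gamma^\eta_{tt'},
\]
where $\Gamma^\eta$ is defined like $\Gamma$ with $(\sigma,\zeta)$ replaced by $\bigl((1-\eta)\sigma,\,(1-\eta)\zeta/(1-2\eta)\bigr)$. Since $A$ is bounded and $\eps'A^2=O(p^{-1/2})$, there is a constant $C$ such that $-Cp^{-1/2}\le U_{tj}\le Cp^{-1/2}e^{C|Y_t(j)|}$. Expand $\log(1+z)=z-z^2/2+O(|z|^3)$ for $z\ge-1/2$. Lyapunov's central limit theorem and Chebyshev's inequality then show that $(\log\Lambda(Y_t))_t$ converges in distribution to the Gaussian vector with mean $(-\Gamma^\eta_{tt}/2)_t$ and covariance $\Gamma^\eta$. Applying Lemma~\ref{lem:reduction}(a) with $w=w^*$, and then letting $\eta\to0$, we obtain $\liminf\Risk(\rho)\ge F(w^*)$.

\medskip\noindent\emph{Upper bound.}
Let $h=g_l$ be as in Lemma~\ref{lem:cosh}, and consider the test $\varphi(S)$, where $S_t:=p^{-1/2}\sum_j\bar h(Y_t(j))$. Let $S^0$ be the same statistic computed from $E$ in place of $X$, so that $S=S^0$ under the null. By the central limit theorem, $S^0$ converges in distribution to a centred Gaussian vector $W^l$, whose covariance tends to $\Gamma$ as $l\to\infty$. Take $l$ so large that this covariance is positive definite and all $m_l(c_{tt'})$ are positive.

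Consider an alternative with changepoint $t_0$ and vector $v\in V(s,\rho)$. By Lemma~\ref{lem:convex},
\[
\E(S_t-S_t^0)\ge\frac{\|v\|^2}{\rho^2}\cdot\frac s{\sqrt p}\,G_h\Bigl(\frac{c_{tt_0}^2\rho^2}{s}\Bigr)=\frac{\|v\|^2}{\rho^2}\bigl\{m_l(c_{tt_0})+o(1)\bigr\}.
\]
We also have $\Var\{h(\vartheta+Z)-h(Z)\}\le C\vartheta^2$ for a constant $C$ depending on $h$. For $|\vartheta|\le1$ this holds because $H$ is Lipschitz, and for $|\vartheta|>1$ it follows from~\eqref{eq:poincare}. The standard deviation of $S_t-S_t^0$ is therefore $O(\|v\|/\sqrt p)$, and its ratio to the mean is $O(\rho/\sqrt p)=o(1)$. Hence $S_t\ge S_t^0+m_l(c_{tt_0})-o_\Prob(1)$, uniformly over the alternative. Since $\varphi$ is monotone,
\[
\limsup\Risk(\rho)\le\E\varphi(W^l)+\max_{t_0}\Prob\Bigl(\varphi\bigl(W^l+(m_l(c_{tt_0}))_t\bigr)=0\Bigr).
\]
As $l\to\infty$, the right-hand side tends to $F(w^*)$ by Lemma~\ref{lem:cosh} and~\eqref{eq:saddle}.
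\end{proof}

\appendix

\section{Technical lemmas}

We use three standard results. The Gaussian Poincar\'e inequality \citep{BLM} states that $\Var f(Z)\le\E f'(Z)^2$ for locally Lipschitz $f$. For $h\in\Hc$, it gives a constant $C_h$ such that
\begin{equation}\label{eq:poincare}
\Var\,h(\vartheta+Z)\le C_h(1+\vartheta^2)\qquad(\vartheta\in\R).
\end{equation}
The Donsker--Varadhan formula \citep[Lemma~1.4.3]{DE} states that, for distributions $P$ and $P'$ on $\R$,
\begin{equation}\label{eq:DV}
\KL(P\|P')=\sup_g\Bigl\{\int g\,dP-\log\int e^g\,dP'\Bigr\},
\end{equation}
where $g$ ranges over bounded continuous functions. By monotone convergence, the expression in braces is at most $\KL(P\|P')$ for every continuous $g$ that is bounded below and has $\int e^g\,dP'<\infty$. The inequality of \citet{Gebelein}, in the multivariate form given by the Hermite expansion, states the following. If $Y$ and $Y'$ are jointly Gaussian, each $N_p(0,I_p)$, with cross-covariance $cI_p$, then $|\Cov(g(Y),g(Y'))|\le|c|\,\Var\,g(Y)$ for every square integrable $g$.

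\begin{lemma}\label{lem:M}
The function $M$ is finite, positive and continuous on $(0,1]\times(0,\infty)$. Its value $M(\eps,\kappa)$ is the unique solution $m$ of $m/2-\mathsf C(\eps,m)=\kappa$.
\end{lemma}

\begin{proof}
The chain rule for divergences gives $m(\pi)/2=I(\pi)+D(\pi)$. Also $I(\pi)\le\frac12\log(1+m(\pi))$, with equality for centred Gaussian $\pi$ \citep[Chapter~9]{CT}. Scaling $\pi$ by a factor larger than one does not decrease $I(\pi)$, by the data processing inequality. Hence
\[
\frac m2-\mathsf C(\eps,m)=\inf\bigl\{D(\pi):\pi(\R\setminus\{0\})\le\eps,\ m(\pi)=m\bigr\}.
\]
This is a convex function of $m$, because $D$ is convex, and it lies between $\{m-\log(1+m)\}/2$ and $m/2$. It is therefore a continuous increasing bijection of $[0,\infty)$, and $M(\eps,\cdot)$ is its inverse. Finally, $M$ is non-decreasing in each argument, and mixing with $\delta_0$ shows that $M(z\eps,z\kappa)\ge zM(\eps,\kappa)$ for $z\in(0,1]$. These two properties imply continuity.
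\end{proof}

The next lemma shows that, for statistics built from $\Hc_+$, spreading the signal equally over $s$ coordinates minimises the mean.

\begin{lemma}\label{lem:convex}
Let $h\in\Hc_+$. Then $G_h$ is convex and non-decreasing, with $G_h(0)=0$. If $\pi(\R\setminus\{0\})\le\eps$ and $m(\pi)\ge m>0$, then $\int G_h(\vartheta^2)\,d\pi(\vartheta)\ge\eps G_h(m/\eps)$. In particular, for $v\in V(s,\rho)$,
\[
\sum_{j=1}^pG_h(v_j^2)\ge sG_h(\|v\|^2/s)\ge\frac{\|v\|^2}{\rho^2}\,sG_h(\rho^2/s).
\]
\end{lemma}

\begin{proof}
The variable $(\sqrt x+Z)^2$ has the law of $Z^2+U_1+\dots+U_N$, where the $U_i$ are $\chi_2^2$, $N$ is Poisson with mean $x/2$, and all are independent. Put $d_k:=\E H(Z^2+U_1+\dots+U_k)$. This sequence is non-decreasing. It is also convex, since $H(z+y+y')-H(z+y)-H(z+y')+H(z)\ge0$ for $z,y,y'\ge0$. Differentiating the Poisson mixture gives
\[
G_h'(x)=\tfrac12\E(d_{N+1}-d_N)\ge0,\qquad G_h''(x)=\tfrac14\E(d_{N+2}-2d_{N+1}+d_N)\ge0 .
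\]
The tangent to $G_h$ at $m/\eps$ therefore has the form $bx-b'$ with $b,b'\ge0$, and $G_h(x)\ge bx-b'\mathbf 1_{\{x\ne0\}}$ for all $x\ge0$. Integration gives $\int G_h(\vartheta^2)\,d\pi\ge bm-b'\eps=\eps G_h(m/\eps)$. For the last assertion, apply this to the empirical distribution of the entries of $v$, and note that $G_h(x)/x$ is non-decreasing.
\end{proof}

\begin{lemma}\label{lem:dual}
(a) If $h\in\Hc_+$ and $sG_h(\rho^2/s)>Q_h(L)$, then $\rho_*\le\rho$.

(b) If $\nu$ is supported on a bounded subset of $V(s,\rho)$ and $\log\E\Lambda(\mathbf Z)^{1+\gamma}\le\gamma L$ for some $\gamma>0$, then $\rho_*\ge\rho$.
\end{lemma}

\begin{proof}
(a) Suppose that $\pi(\R\setminus\{0\})\le s/p$ and $D(\pi)\le L/p$. Applying~\eqref{eq:DV} with $g=b\bar h$ and minimising over $b>0$ gives $p\int G_h(\vartheta^2)\,d\pi\le Q_h(L)$. By Lemma~\ref{lem:convex}, this rules out $pm(\pi)\ge\rho^2$.

(b) Let $\nu_1,\dots,\nu_p$ be the marginals of $\nu$, and let $\pi$ be their average. Then $\pi(\R\setminus\{0\})\le s/p$ and $pm(\pi)\ge\rho^2$. Convexity of $D$, superadditivity of the divergence from a product measure, and Jensen's inequality give in turn
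\[
pD(\pi)\le\sum_{j=1}^pD(\nu_j)\le\int\log\Lambda\,dP_\nu\le\frac1\gamma\log\int\Lambda^\gamma\,dP_\nu\le L.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:threshold}
Let $T\ge1$ and $h(y)=(y^2-T)_+$. Then $\E h(Z)\le2e^{-T/2}$, and for $x>0$ and $\vartheta\in\R$,
\[
Q_h(x)\le2x+4\sqrt{pe^{-T/2}x},\qquad\Var\,h(\vartheta+Z)\le8T\,\E h(\vartheta+Z).
\]
\end{lemma}

\begin{proof}
Since $\Prob(h(Z)>z)\le e^{-(T+z)/2}$ for $z\ge0$, we have $\E h(Z)^k\le k!\,2^ke^{-T/2}$ for integers $k\ge1$. Hence, for $b\in(0,1/2)$,
\[
\log\E e^{b\bar h(Z)}\le\E\{e^{bh(Z)}-1-bh(Z)\}\le\frac{4b^2e^{-T/2}}{1-2b}.
\]
Writing $1/b=2+z$ gives $Q_h(x)\le2x+xz+4pe^{-T/2}/z$, and we minimise over $z>0$.

Let $Y:=\vartheta+Z$. The Poincar\'e inequality gives $\Var\,h(Y)\le4\E h(Y)+4T\,\Prob(Y^2>T)$, so it suffices to show that $\E(Y^2-T\mid Y^2>T)\ge1$. The likelihood ratio of $|Y|$ with respect to $|Z|$ is proportional to $\cosh(\vartheta y)$, which is non-decreasing for $y\ge0$. The conditional expectation is therefore smallest at $\vartheta=0$. There, by the bound $\Phi(-z)\le\Phi'(z)/z$,
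\[
\E(Z^2\mid Z^2>T)=1+\frac{\sqrt T\,\Phi'(\sqrt T)}{\Phi(-\sqrt T)}\ge1+T.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cosh}
Let $\sigma\in(0,\infty]$ and $\zeta\in(0,\infty)$, and define $K$ by~\eqref{eq:K}. There are $g_1,g_2,\ldots\in\Hc_+$ such that the following holds for every $c\in(0,1]$. The limit
\[
m_l(c):=\lim_{(z,\zeta')\to(\sigma,\zeta)}z\,G_{g_l}(\zeta'c^2/z)
\]
exists for each $l$. As $l\to\infty$, both $m_l(c)$ and $\Cov(g_l(Z),g_l(Z'))$ tend to $K(c)$, where $(Z,Z')$ is a standard Gaussian pair with correlation $c$.
\end{lemma}

\begin{proof}
If $\sigma=\infty$, take $g_l(y)=b_ly^2$ with positive rationals $b_l\to\zeta/2$. Then $m_l(c)=b_l\zeta c^2$ and the covariance is $2b_l^2c^2$.

If $\sigma<\infty$, put $A^2:=\zeta/\sigma$ and $g(y):=\sigma e^{-A^2/2}\cosh(Ay)$. Direct calculation gives
\[
\Cov(g(Z),g(Z'))=\sigma^2\{\cosh(A^2c)-1\}=K(c),\qquad\sigma\{\E g(Ac+Z)-\E g(Z)\}=K(c).
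\]
As a function of $y^2$, $g$ is a power series with positive coefficients. It is therefore the supremum of its affine minorants with rational coefficients and non-negative slope. Enumerate these, starting with the zero function, and let $g_l$ be the maximum of the first $l$. Then $g_l\in\Hc_+$ and $0\le g_l\uparrow g$. By continuity $m_l(c)=\sigma G_{g_l}(A^2c^2)$, and both limits follow from dominated convergence.
\end{proof}

The last lemma reduces the changepoint lower bound to a statement about one location.

\begin{lemma}\label{lem:reduction}
Let $\nu$ be any distribution on $\R^p$, and put $\delta:=1-\nu(V(s,\rho))$.

(a) For every probability vector $w$ on $[n-1]$, we have $\Risk(\rho)\ge\E_0\min\{1,\sum_tw_t\Lambda(Y_t)\}-\delta$, where $\E_0$ is expectation under $\theta=0$.

(b) For every $B>0$, we have $\Risk(\rho)\ge1-\delta-P_\nu(\Lambda>B)-\sqrt{5Be^{-L}}$.
\end{lemma}

\begin{proof}
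(a) Draw $t$ from $w$ and $v$ from $\nu$ independently, and set $\theta=v\bc_t^T$. This matrix lies in $\Theta(p,n,s,\rho)$ with probability $1-\delta$. The resulting law of $X$ has density $\bar\Lambda:=\sum_tw_t\Lambda(Y_t)$ with respect to its law under $\theta=0$. So the error sum of any test $\psi$ is at least $\E_0\{\psi+(1-\psi)\bar\Lambda\}-\delta\ge\E_0\min(1,\bar\Lambda)-\delta$.

(b) Let $w$ be uniform on the powers of two in $[n-1]$. Their number $J$ satisfies $J\ge\log_2n\ge e^L/3$. By~\eqref{eq:corr}, $c_{2^k,2^l}\le2^{-|k-l|/2}$. Split $\Lambda=(\Lambda\wedge B)+(\Lambda-B)_+$, and note that
\[
\E(\Lambda(\mathbf Z)\wedge B)^2\le B,\qquad\E(\Lambda(\mathbf Z)-B)_+\le P_\nu(\Lambda>B).
\]
By Gebelein's inequality, under $\theta=0$,
\[
\Var\Bigl(\sum_tw_t\{\Lambda(Y_t)\wedge B\}\Bigr)\le\frac BJ\sum_{k\in\mathbb Z}2^{-|k|/2}\le\frac{6B}J\le18Be^{-L}.
\]
Centring the two parts of $\bar\Lambda$ separately gives $\E_0|\bar\Lambda-1|\le\sqrt{18Be^{-L}}+2P_\nu(\Lambda>B)$. Since $\E_0\min(1,\bar\Lambda)=1-\frac12\E_0|\bar\Lambda-1|$, the result follows from (a).
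\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem[Boucheron et~al.(2013)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Chan and Walther(2015)]{CW}
Chan, H.~P. and Walther, G. (2015). Optimal detection of multi-sample aligned sparse signals. \emph{Ann. Statist.} \textbf{43}, 1865--1895.

\bibitem[Collier et~al.(2017)]{CCT}
Collier, O., Comminges, L. and Tsybakov, A.~B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. \emph{Ann. Statist.} \textbf{45}, 923--958.

\bibitem[Cover and Thomas(2006)]{CT}
Cover, T.~M. and Thomas, J.~A. (2006). \emph{Elements of Information Theory}, 2nd edn. Wiley.

\bibitem[Donoho and Jin(2004)]{DJ}
Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} \textbf{32}, 962--994.

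\bibitem[Dupuis and Ellis(1997)]{DE}
Dupuis, P. and Ellis, R.~S. (1997). \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley.

\bibitem[Enikeeva and Harchaoui(2019)]{EH}
Enikeeva, F. and Harchaoui, Z. (2019). High-dimensional change-point detection under sparse alternatives. \emph{Ann. Statist.} \textbf{47}, 2051--2079.

\bibitem[Gebelein(1941)]{Gebelein}
Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Z. Angew. Math. Mech.} \textbf{21}, 364--379.

\bibitem[Hu et~al.(2021)]{Hu}
Hu, S., Huang, J., Chen, H. and Chan, H.~P. (2021). Likelihood scores for sparse signal and change-point detection. arXiv:2105.07137.

\bibitem[Ingster(1997)]{Ingster}
Ingster, Yu.~I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} \textbf{6}, 47--69.

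\bibitem[Ingster and Suslina(2003)]{IS}
Ingster, Yu.~I. and Suslina, I.~A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

\bibitem[Ingster et~al.(2010)]{ITV}
Ingster, Yu.~I., Tsybakov, A.~B. and Verzelen, N. (2010). Detection boundary in sparse regression. \emph{Electron. J. Stat.} \textbf{4}, 1476--1526.

\bibitem[Li et~al.(2023)]{Li}
Li, M., Chen, Y., Wang, T. and Yu, Y. (2023). Robust mean change point testing in high-dimensional data with heavy tails. arXiv:2305.18987.

\bibitem[Liu et~al.(2021)]{LGS}
Liu, H., Gao, C. and Samworth, R.~J. (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} \textbf{49}, 1081--1112. arXiv:1907.10012.

\bibitem[Pilliat et~al.(2023)]{PCV}
Pilliat, E., Carpentier, A. and Verzelen, N. (2023). Optimal multiple change-point detection for high-dimensional data. \emph{Electron. J. Stat.} \textbf{17}, 1240--1315.

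\bibitem[Verzelen et~al.(2023)]{VFLR}
Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. \emph{Ann. Statist.} \textbf{51}, 1586--1610.

\bibitem[Xiang and Gao(2024)]{XG}
Xiang, D. and Gao, C. (2024). Sharp phase transitions in high-dimensional changepoint detection. arXiv:2403.11704.

\bibitem[Zhang et~al.(2012)]{ZLG}
Zhang, L., Li, H. and Guo, D. (2012). Capacity of Gaussian channels with duty cycle and power constraints. arXiv:1209.4687.

\end{thebibliography}
\end{small}

\end{document}
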